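\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}{Open question}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\hh}{\mathsf{ht}}
\newcommand{\tm}{t_{\mathrm{mix}}}
\newcommand{\ub}{\bar u}

\title{\bf\textsc{Diffusion limited aggregation on expander cylinders}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We study diffusion limited aggregation on the cylinder over a $d$-regular graph with $n$ vertices. Benjamini and Yadin proved that over a rapidly mixing graph the aggregate uses $O(n/\log\log n)$ particles per layer, and conjectured that $O(n^\theta)$ particles suffice for some $\theta<1$. We show that over an expander the correct order is $n/\log n$, so that the conjecture is false. The aggregate then has density of order $1/\log n$, and its arms have length of order $\log n$. We also obtain bounds for arbitrary regular graphs. The proofs compare the top of the aggregate with a tree grown by uniform gluing.

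\section*{Introduction}

Take a connected $d$-regular graph $G=(V,E)$ with $n$ vertices. In the cylinder $G\times\{0,1,2,\ldots\}$, the site $(x,h)$ has height $h$ and is joined to $(x,h\pm1)$ and to the sites $(x',h)$ with $x'\sim x$. Diffusion limited aggregation (DLA) produces random sets $\cA_0\subset\cA_1\subset\cdots$ as follows. The set $\cA_0$ is the bottom layer. To obtain $\cA_{t+1}$, release a simple random walk from infinite height and add to $\cA_t$ the first site visited by the walk that is adjacent to $\cA_t$. Put
$$T_m=\min\{t\ge0:\cA_t\text{ contains a site of height }m\}.$$
Clearly $T_m\le mn$. One says that the aggregate \emph{grows arms} when $T_m$ is much smaller than $mn$. Our first result gives the order of $T_m$ when $G$ is an expander. Throughout, $\gamma\in(0,1]$ is a lower bound on the spectral gap of $G$:
$$\sum_{\{x,x'\}\in E}(g(x)-g(x'))^2\ \ge\ \gamma\sum_{x\in V}g(x)^2\qquad\text{whenever }\sum_{x\in V}g(x)=0 .$$

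\begin{theorem}[Expanders]\label{thm:exp}
There are $c,C,n_0>0$, depending only on $d$ and $\gamma$, such that for $n\ge n_0$ and $m\ge C\log n$,
$$c\,\frac{mn}{\log n}\ \le\ \E[T_m]\ \le\ C\,\frac{mn}{\log n}.$$
The same bounds hold for $T_m$ itself with probability at least $1-n^{-1/3}$.
\end{theorem}

This model was introduced by Benjamini and Yadin \cite{BY08}, whose paper is the closest earlier work. They proved that $\E[T_m]=O(mn/\log\log n)$ when the mixing time of $G$ is at most $(\log n)^{2-\varepsilon}$. They also gave a polynomial lower bound for a class of graphs that includes tori of dimension at least $3$. They conjectured that along every sequence of $d$-regular graphs with $n\to\infty$ one has $\E[T_m]\le mn^{\theta}$ for some $\theta<1$. By Theorem \ref{thm:exp}, this fails for every sequence of expanders. To our knowledge, the order of $\E[T_m]$ was not known for any sequence of graphs of bounded degree.

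Both halves of the proof give information on arbitrary graphs. Let $\tm$ be the least $s\ge1$ such that the walk on $G$ that crosses each edge at rate $1$ is, at time $s$ and from any starting point, within $1/4$ of the uniform law in total variation.

\begin{theorem}[General graphs]\label{thm:gen}
There are $c,C,n_0>0$, depending only on $d$, such that for $n\ge n_0$ and $m\ge C\gamma^{-1}\log n$,
$$c\,\gamma\,\frac{mn}{\log n}\ \le\ \E[T_m]\ \le\ C\sqrt{\tm}\,\log(2\tm)\,\frac{mn}{\log n}.$$
\end{theorem}

Under the hypothesis of \cite{BY08}, the upper bound replaces the gain $\log\log n$ by $(\log n)^{\varepsilon/2-o(1)}$. The lower bound shows that the conjecture fails as soon as $\gamma=n^{-o(1)}$.

Theorem \ref{thm:exp} has two geometric consequences. Write $\cA_\infty=\bigcup_t\cA_t$. Let $M_t$ be the maximal height in $\cA_t$, and let $H_t$ be the expected height, given $\cA_t$, of the next particle. The quantity $L_t=M_t+1-H_t$ measures how far the arms reach beyond the region where particles typically land.

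\begin{corollary}[Density and length of the arms]\label{cor}
With constants depending only on $d$ and $\gamma$, the following holds for $n\ge n_0$.
\begin{enumerate}
\item[(i)] The lower and upper limits of $\frac1{mn}\E\,|\cA_\infty\cap(V\times\{1,\ldots,m\})|$ as $m\to\infty$ lie between $c/\log n$ and $C/\log n$.
\item[(ii)] For $m\ge C\log n$ we have $\ c\log n\le \E\big[\sum_{t<T_m}L_t\big]\big/\,\E[T_m]\le C\log n$.
\end{enumerate}
\end{corollary}

\noindent\textsc{Trees built by aggregation.} Curien and Haas \cite{CH17} proposed a toy version of DLA in which branches of lengths $a_1,a_2,\ldots$ are glued at uniform points of the existing tree, so that harmonic measure is replaced by uniform measure. Their key idea is to track a uniformly sampled point. The $i$th branch contributes to its height with probability $a_i/A_i$, where $A_i=a_1+\cdots+a_i$. This bounds an exponential moment of the height in terms of $\sum_i a_i^2/A_i$, and the maximal height is then controlled from that moment. For $n$ branches of unit length the sum is about $\log n$. This is the logarithm in Theorem \ref{thm:exp}: we show that near the top of the aggregate the toy model describes true DLA up to constants, and we carry out the same computation. The independence available in \cite{CH17} is lost, and supermartingales take its place.

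DLA itself goes back to Witten and Sander \cite{WS81}. The use of a uniform bound on harmonic measure to limit its growth is due to Kesten \cite{Ke87}. Benjamini and Yadin \cite{BY17} extended his argument to many infinite graphs, including nonamenable ones. A cylinder is recurrent, and the maximal harmonic measure of a site has to be controlled through the history of the process. See \cite{BPP97,El15} for DLA on trees and in the hyperbolic plane.

\medskip

Here is the plan of the proofs. In Section \ref{sec:harm} an energy inequality shows that, over an expander, no site receives the next particle with probability larger than $C(a/A+n^{-1}\log n)$. Here $A$ is the mass of the upper part of the aggregate and $a$ is its expected increment. The ratios $a/A$ add up to $O(\log n)$ over $n$ steps. Tracking a uniform point then shows that the top gains only $O(\log n)$ layers in that time (Section \ref{sec:slow}).

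For the converse, in Section \ref{sec:fast}, we show that a layer at distance $x$ above $H_t$ receives about $x/n$ particles per site and per step, unless it is screened. We then track a point sampled with a weight that favours high sites, in a frame moving at speed $cn^{-1}\log n$. The weight is chosen so that a fixed proportion of it is always carried by unscreened layers, and so that it varies only by a small power of $n$ over the first $c\log n$ layers. As for fronts with a cutoff \cite{BD97}, the speed is set by the distance at which the number of available particles runs out. Corollary \ref{cor} is proved in Section \ref{sec:cor}, and a random walk estimate is left to the Appendix.

\begin{center}\hrulefill\ \textit{From now on, $c$, $C$ and $n_0$ depend only on $d$ unless stated otherwise, and $n\ge n_0$.}\ \hrulefill\end{center}

\section{Harmonic measure and uniform measure}\label{sec:harm}

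The results of this section are deterministic. They lead to Proposition \ref{prop:unif}, which bounds the harmonic measure of a site in terms of the mass of the upper part of the aggregate.

\subsection{Notation}

\noindent\textbf{Aggregates.} We work on $G\times\mathbb Z$ and put all layers of height at most $0$ in $\cA_0$, which changes nothing. The height of $z$ is $\hh(z)$. An \emph{aggregate} $\cA$ is a set obtained from $\cA_0$ by adding finitely many sites, each adjacent to an earlier one. Let $M$ be its maximal height, $\partial\cA$ its outer vertex boundary and $\cB=\cA\cup\partial\cA$. The numbers of sites of $\cA$ and $\cB$ in layer $h$ are $N_h$ and $B_h$. Thus $N_h\ge1$ for $h\le M$, and
\begin{equation}\label{eq:B}
B_h\le N_{h-1}+(d+1)N_h+N_{h+1}.
\end{equation}
Quantities attached to $\cA_t$ carry the index $t$ when needed.

\medskip

\noindent\textbf{The walk.} Let $X_s=(\xi_s,\eta_s)$ cross each edge of the cylinder at rate $1$. Its generator is $\Delta g(z)=\sum_{z'\sim z}(g(z')-g(z))$, and its two coordinates are independent. Put $D_s=|\eta_s-\eta_0|$, so that $\E[D_s^2]=2s$. Let $Q_s$ be the semigroup of $\xi$ and $\pi$ the uniform law on $V$. Norms and scalar products on $V$ refer to counting measure. For a probability $\mu$ on $V$ we have the standard bounds \cite{LP17}
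\begin{equation}\label{eq:mix}
\|\mu Q_s-\pi\|_{\mathrm{TV}}\le2^{-\lfloor s/\tm\rfloor},\qquad \max\mu Q_s\le\max\mu,\qquad \|\mu Q_s-\pi\|_2\le e^{-\gamma s}\|\mu\|_2 .
\end{equation}
The last one gives $\tm\le\gamma^{-1}\log n$.

\subsection{The potential}

Let $\tau$ and $\tau_k$ be the hitting times of $\cB$ and of layer $k$. By optional stopping we may define
$$u(z):=\hh(z)-\E_z[\hh(X_\tau)]=\lim_{k\to\infty}k\,\P_z(\tau_k<\tau).$$
This function is nonnegative, vanishes on $\cB$, is harmonic outside $\cB$, and decreases when $\cA$ grows. The \emph{flux} $f=\Delta u$ is supported on $\partial\cA$, where $f(y)=\sum_{z\sim y}u(z)$. Set
$$\ub(h)=\frac1n\sum_{x\in V}u(x,h),\qquad F_h=\sum_{x\in V}f(x,h),\qquad H=\frac1n\sum_h hF_h .$$

\begin{lemma}\label{lem:pot}
\begin{enumerate}
\item[(i)] The next particle lands at $y\in\partial\cA$ with probability $f(y)/n$. In particular $H\le M+1$ is its expected height.
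\item[(ii)] The function $\ub$ is nondecreasing and $1$-Lipschitz. It satisfies $\ub(h)\ge h-H$, with equality for $h\ge M+1$. Moreover $u(x,h)-\ub(h)\to0$ exponentially fast as $h\to\infty$, and $H$ is nondecreasing in $\cA$.
\item[(iii)] For every site $y$ we have $f(y)\le C\big(\ub(\hh(y))+\sqrt{\tm}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A bounded function that is harmonic above layer $M+1$ converges exponentially fast to a constant, as one sees by expanding it in eigenfunctions of $G$. This applies to $u-\hh$ and to $g(z)=\P_z(X_\tau=y)$. Green's identity gives, for large $k$,
$$f(y)=\sum_{\hh(z)\le k}(g\Delta u-u\Delta g)(z)=\sum_{x\in V}\big(g(x,k)u(x,k+1)-u(x,k)g(x,k+1)\big).$$
The right side tends to $n\lim g$, which proves (i).

Averaging $\Delta u=f$ over a layer gives $\ub(h+1)-2\ub(h)+\ub(h-1)=F_h/n$. Since $\ub$ vanishes for $h\le1$, we get $\ub(h)=\frac1n\sum_kF_k(h-k)_+$. Together with $\sum_kF_k=n$ and the monotonicity of $u$ in $\cA$, this proves (ii).

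For (iii), let $U(h)=\max_xu(x,h)$ and $\Theta=\sup_h(U(h)-2\ub(h))$, which is finite by (ii). Take $s=\tm$. As $u$ is nonnegative and subharmonic,
$$u(x,h)\le\E_{(x,h)}[u(X_s)]\le\E\big[\ub(\eta_s)+\tfrac14U(\eta_s)\big]\le\tfrac32\big(\ub(h)+\sqrt{2s}\big)+\tfrac14\Theta .$$
Hence $\Theta\le2\sqrt{2s}$. Summing the bound $u\le2\ub+\Theta$ over the neighbours of $y$ gives (iii).
\end{proof}

\subsection{Comparison with uniform gluing}

Fix an integer $k\le M$ and set
\begin{equation}\label{eq:mass}
\varphi(h)=e^{-\sqrt\gamma\,(k-h)_+},\qquad A=\sum_h\varphi(h)N_h,\qquad a=\frac1n\sum_h\varphi(h)F_h .
\end{equation}
Thus $A\ge1$ is a smoothed count of the particles above height $k$, and $a$ is the expected increment of $A$ at the next step. If the particles landing in this part of the aggregate were glued uniformly, each site would receive the next one with probability about $a/A$.

\begin{proposition}\label{prop:unif}
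Let $\ell\ge4\gamma^{-1}\log n$ be an integer and assume that $k\le M\le k+\ell$. Then
$$\ub(k)\le2\ell+\frac{32\,na}{\gamma A}\qquad\text{and}\qquad\max_y\frac{f(y)}n\le C\Big(\frac{a}{\gamma A}+\frac\ell n\Big).$$
\end{proposition}

\begin{proof}
We first prove a weighted energy inequality, in the manner of Agmon \cite{Ag82}:
\begin{equation}\label{eq:energy}
\gamma\sum_h\varphi(h)N_h\,\ub(h)^2\ \le\ 2\sum_h\varphi(h)\,\ub(h)F_h .
\end{equation}
Let $w(x,h)=u(x,h)-\ub(h)$ and $w_h=w(\cdot,h)$. Each $w_h$ has mean zero and equals $-\ub(h)$ on $\cB$. Also $\Delta w(x,h)=f(x,h)-F_h/n$. Therefore
$$-\sum_{x,h}\varphi(h)\,w(x,h)\,\Delta w(x,h)=\sum_h\varphi(h)\,\ub(h)F_h .$$
Sum the left side by parts, which is allowed by Lemma \ref{lem:pot} (ii). The horizontal edges contribute at least $\gamma\sum_h\varphi(h)\|w_h\|_2^2$. Writing $p=\sqrt{\varphi(h)}$ and $p'=\sqrt{\varphi(h+1)}$, the edges between layers $h$ and $h+1$ contribute
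$$\langle p'^2w_{h+1}-p^2w_h,\,w_{h+1}-w_h\rangle=\|p'w_{h+1}-pw_h\|_2^2-(p'-p)^2\langle w_h,w_{h+1}\rangle .$$
We have $(p'-p)^2\le(2\cosh(\sqrt\gamma/2)-2)\,pp'\le\frac\gamma2pp'$. So this contribution is at least $-\frac\gamma4\big(p^2\|w_h\|_2^2+p'^2\|w_{h+1}\|_2^2\big)$. The total is thus at least $\frac\gamma2\sum_h\varphi(h)\|w_h\|_2^2$. Since $\|w_h\|_2^2\ge N_h\ub(h)^2$, we obtain \eqref{eq:energy}.

Now assume that $\ub(k)>2\ell$. The layers below $k-\ell$ contribute at most $n\gamma^{-1/2}e^{-\sqrt\gamma\,\ell}\le n^{-3}\le A/2$ to $A$. On the other layers $\ub\ge\ub(k)/2$. Wherever $F_h>0$ we have $\ub(h)\le\ub(k)+\ell+1\le2\ub(k)$. Hence \eqref{eq:energy} gives $\gamma A\,\ub(k)^2/8\le4na\,\ub(k)$, which proves the first bound. The second follows from Lemma \ref{lem:pot} (iii), because $\ub\le\ub(k)+\ell+1$ on $\partial\cA$ and $\sqrt{\tm}\le\ell$.
\end{proof}

\section{Lower bound on $T_m$}\label{sec:slow}

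The lower bounds in both theorems come from the following statement, which is uniform in the initial aggregate.

\begin{proposition}\label{prop:slow}
There are $\delta,K_0>0$, depending only on $d$, with the following property. Let $\ell=\lceil K_0\gamma^{-1}\log n\rceil$. From any aggregate, the probability that the maximal height increases by $\ell$ within $\delta n$ steps is at most $2/n$.
\end{proposition}

\subsection{Tracking a uniform point}

Let $q_t=\max_yf_t(y)/n$ and $Y_t=\sum_{z\in\cA_t}e^{\hh(z)}$. Apart from normalization and the contribution of the initial layers, $Y_t$ is the exponential moment of the height of a uniform particle. The next lemma is the counterpart of the computation in \cite[Section 1.2]{CH17}. In its second part, $A_t$ and $a_t$ are defined by \eqref{eq:mass} with a fixed $k\le M_0$.

\begin{lemma}\label{lem:track}
Start from any aggregate and put $C_1=(d+2)e$. The two processes
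$$Y_t\exp\Big(-C_1\sum_{i<t}q_i\Big)\qquad\text{and}\qquad\frac1{A_t}\exp\Big(\frac12\sum_{i<t}\frac{a_i}{A_i}\Big)$$
are supermartingales.
\end{lemma}

\begin{proof}
Each $y\in\partial\cA_t$ has a neighbour in $\cA_t$ of height at least $\hh(y)-1$, and each site has $d+2$ neighbours. So $\E[Y_{t+1}\mid\cA_t]\le(1+C_1q_t)Y_t$. Next, $\zeta=(A_{t+1}-A_t)/A_t$ lies in $[0,1]$ and has conditional mean $a_t/A_t$. Since $1/(1+\zeta)\le1-\zeta/2$, we get $\E[A_t/A_{t+1}\mid\cA_t]\le\exp(-a_t/(2A_t))$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:slow} and of the lower bounds}

Take $k=M_0$, $K_0\ge4$ and $\delta\le1$. Let $\theta$ be the minimum of $\lfloor\delta n\rfloor$ and the first time at which $M_t=k+\ell$. We have $Y_0\le2ne^k$ and $A_\theta\le(1+n)A_0$. By Lemma \ref{lem:track} and Markov's inequality, with probability at least $1-2/n$ we have both
$$\sum_{t<\theta}\frac{a_t}{A_t}\le6\log n\qquad\text{and}\qquad M_\theta-k\le\log Y_\theta-k\le3\log n+C_1\sum_{t<\theta}q_t .$$
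Proposition \ref{prop:unif} applies at all times $t<\theta$. On this event it gives
$$M_\theta-k\le3\log n+C\big(\gamma^{-1}\log n+\delta\ell\big).$$
The right side is less than $\ell$ if $\delta$ is small and $K_0$ is large. This proves the proposition.

Now let $m\ge\ell$ and $b=\lfloor m/\ell\rfloor$. By the Markov property, each of the $b$ differences $T_{(i+1)\ell}-T_{i\ell}$, $0\le i<b$, is smaller than $\delta n$ with probability at most $2/n$. Markov's inequality, applied to the number of such differences, yields
$$\P\big(T_m<b\,\delta n/2\big)\le4/n .$$
Since $b\ge c\gamma m/\log n$, the lower bounds in Theorems \ref{thm:exp} and \ref{thm:gen} follow. \qed

\section{Upper bound on $T_m$}\label{sec:fast}

We treat the two theorems together. The integer $J$ denotes either
\begin{equation}\label{eq:J}
J=4\big\lceil\alpha\sqrt{\tm}\log(2\tm)\big\rceil\qquad\text{or}\qquad J=8\alpha' ,
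\end{equation}where $\alpha=\alpha(d)\ge2$ and $\alpha'=\alpha'(d,\gamma)\ge1/\gamma$ are integers fixed in Lemma \ref{lem:flux}. We want to show that $T_m$ is $O(Jmn/\log n)$. As $T_m\le mn$, we may assume that $J\le\log n$. With either choice of $J$ we then have
\begin{equation}\label{eq:tJ}
\tm\le J\log n .
\end{equation}

\begin{proposition}\label{prop:fast}
There are $c,K>0$, depending only on $d$, with the following property. From any aggregate, there is a stopping time $1\le\sigma\le KJn$ such that with probability at least $1-n^{-1/2}$,
\begin{equation}\label{eq:gain}
(H_\sigma+M_\sigma)-(H_0+M_0)\ \ge\ \max\Big(1,\ c\,\frac{\sigma\log n}{Jn}\Big).
\end{equation}
\end{proposition}

\subsection{Exposed layers}

Set $R=16(d+3)^2$. For $r\ge R$, call a layer $h\le M$ \emph{$r$-exposed} if for all $i\ge1$,
\begin{equation}\label{eq:exposed}
N_{h+i}\le(2/R)^iN_h\qquad\text{and}\qquad N_{h-i}\le\big(2r(1+i)^4\big)^iN_h .
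\end{equation}
In words, little lies above the layer, and the aggregate does not widen too quickly below it. By \eqref{eq:B}, such a layer satisfies
\begin{equation}\label{eq:Babove}
B_{h+1+i}\le(d+3)(2/R)^iN_h,\qquad i\ge0 .
\end{equation}

\begin{lemma}\label{lem:flux}
The constants $\alpha$ and $\alpha'$ can be chosen so that the following holds for both values of $J$. If $h$ is $r$-exposed, then $F_{h+1}\ge N_h/2$. If moreover $\ub(h)\ge\sqrt{\tm}$, then
$$F_{h+1}\ge\frac{N_h\,\ub(h)}{J\log^2r}.$$
\end{lemma}

\begin{proof}
\textsc{Leaving the layer.} Let $S=\{(x,h+2):(x,h)\in\cA\}$. If $(x,h+2)\in S\setminus\cB$, then $(x,h+1)\in\partial\cA$ and $f(x,h+1)\ge u(x,h+2)$. Hence $F_{h+1}\ge\sum_{z\in S}u(z)$.

Fix $j\ge2$ and put $k=h+1+j$. Start $X$ uniformly on $S$ and stop it at the first time $\tau'$ at which $\eta\in\{h+1,k\}$. It stops in layer $k$ with probability $1/j$. For $1\le i<j$, the expected time spent in layer $h+1+i$ before $\tau'$ is $(j-i)/j\le1$. Given $\eta$, the law of $\xi_s$ gives mass at most $1/N_h$ to each vertex. So a given site of that layer is occupied for an expected time at most $1/N_h$, and is visited with probability at most $(d+2)/N_h$. After such a visit, the walk stops in layer $k$ with probability $i/j$. By \eqref{eq:Babove},
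$$\P(\tau<\tau',\ \eta_{\tau'}=k)\le\frac{(d+2)(d+3)}j\sum_{i\ge1}i\,(2/R)^i\le\frac1{2j}.$$
The event $\{\tau\ge\tau',\ \eta_{\tau'}=k\}$ therefore has probability at least $1/(2j)$. Let $\mu$ be the law of $\xi_{\tau'}$ conditioned on it. Since $\P(X_{\tau'}=(x,k))\le1/(jN_h)$, we have $\max\mu\le2/N_h$. Optional stopping gives
\begin{equation}\label{eq:leave}
F_{h+1}\ge\frac{N_h}{2j}\,\langle\mu,u(\cdot,k)\rangle .
\end{equation}
As $j\to\infty$ we have $u(\cdot,k)/j\to1$ uniformly, and the first claim follows.

\medskip

\noindent\textsc{Averaging the potential.} Now start $X$ in layer $k$ with law $\mu$. The function $w=u-\ub$ is bounded and has mean zero on each layer, so $\E[w(X_s)]\to0$ as $s\to\infty$. By Dynkin's formula,
$$\langle\mu,u(\cdot,k)\rangle=\ub(k)-\int_0^\infty\E\big[\langle\mu Q_s-\pi,\ f(\cdot,\eta_s)\rangle\big]\,\mathrm ds .$$
The function $f(\cdot,i)$ is nonnegative and is supported on at most $B_i$ vertices. Also $\|\mu\|_2^2\le2/N_h$. The three bounds in \eqref{eq:mix} thus give $\langle\mu Q_s-\pi,f(\cdot,i)\rangle\le\kappa_s(i)\max f(\cdot,i)$, where
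\begin{equation}\label{eq:kappa}
\kappa_s(i)=\min\Big\{2^{-\lfloor s/\tm\rfloor},\ \frac{2B_i}{N_h},\ e^{-\gamma s}\Big(\frac{2B_i}{N_h}\Big)^{1/2}\Big\}.
\end{equation}
Assume that $\ub(h)\ge\sqrt{\tm}$. Then $\ub(k)\ge\sqrt{\tm}\ge1$, and Lemma \ref{lem:pot} gives $\max f(\cdot,\eta_s)\le C\,\ub(k)(1+D_s)$. Consequently
\begin{equation}\label{eq:I}
\langle\mu,u(\cdot,k)\rangle\ge\ub(k)\,(1-CI),\qquad\text{where}\quad I=\int_0^\infty\E\big[(1+D_s)\kappa_s(\eta_s)\big]\,\mathrm ds .
\end{equation}
By Lemma \ref{lem:app}, we can fix $\alpha$ and $\alpha'$ so that $CI\le1/2$ both for $j=\lceil\alpha\sqrt{\tm}\log(2\tm)\rceil$ and for $j=\lceil\alpha'\log^2r\rceil$. Then \eqref{eq:leave} gives $F_{h+1}\ge N_h\ub(h)/(4j)$. In each case $4j\le J\log^2r$ for the corresponding $J$.
\end{proof}

\subsection{Tracking a tilted point}

Let $\Lambda=c_0\log n$ with $c_0=1/(16+4\log R)$. For $x\in\mathbb R$ define
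$$r(x)=R\,\max\Big(1,\frac{\Lambda}{\max(x,1)}\Big)^4,\qquad\Psi(x)=\exp\int_0^x\log r(x')\,\mathrm dx' .$$
The function $r$ is nonincreasing. It equals $R\Lambda^4$ for $x\le1$ and $R$ for $x\ge\Lambda$. For real $i\ge0$ we have $r(x-i)\le(1+i)^4r(x)$, and therefore
\begin{equation}\label{eq:psi}
R^i\Psi(x)\le\Psi(x+i)\le R^i\max\big(\Psi(x),\Psi(\Lambda)\big),\qquad\Psi(x)\le\big((1+i)^4r(x)\big)^i\,\Psi(x-i).
\end{equation}
In addition $\Psi(x+1)\ge r(x)\Psi(x)/16$. Since $\int_0^\Lambda\log(\Lambda/x)\,\mathrm dx=\Lambda$, we also have
\begin{equation}\label{eq:cost}
\Psi(\Lambda)\le(Re^4)^\Lambda=n^{1/4}.
\end{equation}
For an aggregate and a real number $b$, put
$$\omega_h=N_h\Psi(h-b),\qquad Z=\sum_h\omega_h,\qquad W=\sum_h\omega_h\log r(h-b)\ \ge\ Z .$$
Sample a particle with probability proportional to $\Psi(\hh-b)$. Then $W/Z$ is the mean of $\log r$ at that particle, and it is also the rate at which $\log Z$ decreases when $b$ increases. The next lemma says that growth compensates for this loss.

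\begin{lemma}\label{lem:drift}
There is $c_1=c_1(d)>0$ such that whenever $b\ge H$,
$$\sum_hF_h\Psi(h-b)\ \ge\ c_1\frac{\log n}J\,W .$$
\end{lemma}

\begin{proof}
Call $h$ \emph{good} if $\omega_k\le2^{|k-h|}\omega_h$ for all $k$. Given $k\le M$, choose $h$ that maximizes $2^{-|h-k|}\omega_h$. By the triangle inequality $h$ is good. Moreover $\omega_k\le2^{-|h-k|}\omega_h$ and $\log r(k-b)\le(1+4|h-k|)\log r(h-b)$. Summing over $k$ gives
\begin{equation}\label{eq:good}
W\le C\sum_{h\text{ good}}\omega_h\log r(h-b).
\end{equation}

Let $h$ be good, and write $x=h-b$ and $r=r(x)$. By \eqref{eq:psi}, the layer $h$ is $r$-exposed. We claim that
\begin{equation}\label{eq:claim}
r\,\frac{F_{h+1}}{N_h}\ge c\,\frac{\log n}J\log r .
\end{equation}
If $x<\sqrt{\tm}$, then $\sqrt r\ge\Lambda^2/\tm\ge c_0^2\log n/J$ by \eqref{eq:tJ}. The claim then follows from $F_{h+1}\ge N_h/2$ and $\sqrt r\ge\log r$. If $x\ge\sqrt{\tm}$, then $\ub(h)\ge h-H\ge x\ge\Lambda r^{-1/4}$. By Lemma \ref{lem:flux}, the left side of \eqref{eq:claim} is at least $\Lambda r^{3/4}/(J\log^2r)$, and the claim holds again.

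Finally, $F_{h+1}\Psi(x+1)\ge\frac1{16}\,\omega_h\,rF_{h+1}/N_h$. Sum this over good layers and use \eqref{eq:claim} and \eqref{eq:good}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fast}}

Set
$$v=\frac{c_1\log n}{5(R+2)Jn},\qquad b_t=H_0+1+vt,\qquad\sigma=\min\big(KJn,\ \inf\{t:H_t>b_t\}\big),$$
where the integer $K$ is chosen below. Let $Z_t$ and $W_t$ be computed from $\cA_t$ and $b_t$.

\medskip

\noindent\textsc{The initial weight.} We show that $Z_0\ge n^{4/5}$. If $M_0-b_0\ge\log n$, then $Z_0\ge\Psi(\log n)\ge n$. Otherwise $\ub(M_0+1)=M_0+1-H_0\le\log n+2$. Then $f\le C\log n$ everywhere, by Lemma \ref{lem:pot} (iii) and \eqref{eq:tJ}. The height of the next particle has mean $H_0$ and is at most $H_0+\log n+2$. It is therefore at least $H_0-1$ with probability at least $1/(\log n+3)$. Hence at least $cn/\log^2n$ sites of $\partial\cA_0$ have height at least $H_0-1$, and so at least $cn/\log^2n$ sites of $\cA_0$ have height at least $H_0-2$. Each of them has weight at least $\Psi(-3)=(R\Lambda^4)^{-3}$. This gives the bound for $n\ge n_0$.

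\medskip

\noindent\textsc{A supermartingale.} Let $\sigma'=\min(\sigma,\inf\{t:Z_t<n^{1/4}\})$. Suppose that $t<\sigma'$, let $y$ be the next particle and put $\zeta=\Psi(\hh(y)-b_t)/Z_t$. The site $y$ has a neighbour in $\cA_t$, so $\Psi(\hh(y)-1-b_t)\le Z_t$. Also $\Psi(\Lambda)\le Z_t$ by \eqref{eq:cost}. From \eqref{eq:psi} and Lemma \ref{lem:drift} we get
$$0\le\zeta\le R,\qquad\E[\zeta\mid\cA_t]\ge5(R+2)\,v\,W_t/Z_t .$$
Moving the frame costs little: for all $x$,
$$\Psi(x-v)\ge\big(1-v\log(16r(x))\big)\Psi(x)\ge\big(1-2v\log r(x)\big)\Psi(x),$$
and $2v\log r(x)\le1/2$ for $n\ge n_0$. With $\varepsilon=2vW_t/Z_t\le1/2$, it follows that
$$\frac{Z_{t+1}}{Z_t}\ge1-\varepsilon+\frac\zeta2\ge(1-\varepsilon)\Big(1+\frac\zeta2\Big),\qquad\text{so}\qquad\frac{Z_t}{Z_{t+1}}\le1+2\varepsilon-\frac\zeta{R+2}.$$
The conditional expectation of the last expression is at most $1-vW_t/Z_t\le e^{-v}$. Thus $e^{vt}/Z_t$, stopped at $\sigma'$, is a supermartingale.

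\medskip

\noindent\textsc{Conclusion.} By Markov's inequality, with probability at least $1-n^{-1/2}$,
$$Z_{\sigma'}\ge n^{-1/2}Z_0\,e^{v\sigma'}.$$
On this event $Z_{\sigma'}\ge n^{3/10}$, so that $\sigma'=\sigma$. If $H_\sigma>b_\sigma$, then $H$ has increased by more than $1+v\sigma$, and \eqref{eq:gain} holds. If not, then $\sigma=KJn$. Using \eqref{eq:psi} and $Z_0\ge\max(\Psi(M_0-b_0),\Psi(\Lambda))$, we find
$$n^{-1/2}Z_0\,e^{vKJn}\le Z_\sigma\le2n\,\Psi(M_\sigma-b_0)\le2n\,R^{M_\sigma-M_0}Z_0 .$$
Since $vJn$ is a constant multiple of $\log n$, a large enough $K=K(d)$ forces $M_\sigma-M_0\ge\log n$. This gives \eqref{eq:gain} as well. \qed

\subsection{Proof of the upper bounds}

Cut time into consecutive phases by applying Proposition \ref{prop:fast} repeatedly, and call a phase successful if \eqref{eq:gain} holds for it. The sum $H_t+M_t$ is nonnegative and nondecreasing, and it is less than $2m$ before time $T_m$. So fewer than $2m$ successful phases end before $T_m$, and their total duration is at most $CJmn/\log n$.

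Let $\mathcal N$ be the number of unsuccessful phases preceding the $2m$th successful one. Given the past, a phase is unsuccessful with probability at most $n^{-1/2}$. Hence $\E[\mathcal N]\le4mn^{-1/2}$. Counting also the phase in progress at time $T_m$, we obtain
$$T_m\le\frac{CJmn}{\log n}+KJn\,(\mathcal N+1).$$
For $m\ge\log n$ this gives $\E[T_m]\le CJmn/\log n$. It also gives $T_m\le CJmn/\log n$ outside the event $\{\mathcal N>m/\log n\}$, whose probability is at most $4n^{-1/2}\log n$. The first value of $J$ in \eqref{eq:J} completes the proof of Theorem \ref{thm:gen}, and the second that of Theorem \ref{thm:exp}. \qed

\section{Density and length of the arms}\label{sec:cor}

We now prove Corollary \ref{cor}. In this section the constants may also depend on $\gamma$.

\medskip

\noindent\textsc{Density.} A relation between the density and $T_m$ already appears in \cite{BY08}; we include the short argument that we need. The first $T_m$ particles land in layers $1,\ldots,m$. By Theorem \ref{thm:exp}, it suffices to bound, uniformly in $m$, the expected number of later particles that land there.

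Suppose that $M_t=m+i$. On first reaching each of the layers $m+i,\ldots,m+1$, the walk has probability at least $p=(d+2)^{-n}$ of hitting the aggregate before it leaves that layer. So the particle lands at height at most $m$ with probability at most $(1-p)^i$. On the other hand $u\ge1$ on layer $M_t+2$, so at each step $M_t$ increases with probability at least $1/n$. The expected number of later particles is therefore at most $\sum_{i\ge0}n(1-p)^i=n/p$. This proves (i).

\medskip

\noindent\textsc{Length of the arms.} By Theorem \ref{thm:exp}, we must show that $\Sigma=\E[\sum_{t<T_m}L_t]$ is of order $mn$. Lemma \ref{lem:pot} gives $L_t=\ub_t(M_t+1)$ and $q_t\le C(L_t+\sqrt{\tm})/n$. Apply the first supermartingale of Lemma \ref{lem:track} at the bounded time $T_m$. By Jensen's inequality,
$$m\le\E[\log Y_{T_m}]\le\log(2n)+\frac Cn\big(\Sigma+\sqrt{\tm}\;\E[T_m]\big).$$
Since $\sqrt{\tm}\,\E[T_m]\le Cmn/\sqrt{\log n}$, we get $\Sigma\ge cmn$.

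Conversely, let $\ell=\lceil4\gamma^{-1}\log n\rceil$, and define $A_t$ and $a_t$ by \eqref{eq:mass} with $k$ a multiple of $\ell$. For $T_k\le t<T_{k+\ell}$, Proposition \ref{prop:unif} gives $L_t\le3\ell+Cna_t/A_t$. During this period $A_t$ stays in $[1,3n\ell]$, and $(A_{t+1}-A_t)/A_t\le2\log(A_{t+1}/A_t)$. The expected sum of $a_t/A_t$ over the period is thus at most $2\log(3n\ell)\le C\log n$. At most $2m/\ell$ periods begin before $T_m$. Hence $\Sigma\le3\ell\,\E[T_m]+Cmn\le Cmn$, which proves (ii). \qed

\medskip

Our upper bounds say nothing when $\tm\ge\log^2n$. In particular they leave open whether DLA grows arms over a cycle or a torus. Theorem \ref{thm:exp} suggests the following form of that problem.

\begin{open}
Are expanders the slowest bases? That is, does $\E[T_m]\le C(d)\,mn/\log n$ hold for every connected $d$-regular graph and all large $m$?
\end{open}

\section{Appendix}

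Here we bound the integral $I$ of \eqref{eq:I}. Recall that $h$ is $r$-exposed, that $\eta_0=h+1+j$, and that $\kappa_s\le1$ is given by \eqref{eq:kappa}.

\begin{lemma}\label{lem:app}
Let $\varepsilon>0$. We have $I\le\varepsilon$ in each of the following cases:
\begin{enumerate}
\item[(i)] $j=\lceil\alpha\sqrt{\tm}\log(2\tm)\rceil$, with $\alpha$ large enough in terms of $d$ and $\varepsilon$;
\item[(ii)] $j=\lceil\alpha'\log^2r\rceil$, with $\alpha'$ large enough in terms of $d$, $\gamma$ and $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|\lambda|\le1$ we have $\E[e^{\lambda(\eta_s-\eta_0)}]=e^{2s(\cosh\lambda-1)}\le e^{2s\lambda^2}$. Let $s\le s'$ and $0<g\le4s'$. Taking $\lambda=\pm g/(4s')$ and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:tail}
\E\big[(1+D_s)\,;\,D_s>g\big]\le2(1+\sqrt{2s})\,e^{-g^2/(16s')} .
\end{equation}
Also, by \eqref{eq:Babove} and $2/R\le e^{-2}$,
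\begin{equation}\label{eq:near}
B_{\eta_s}\le(d+3)\,e^{-j}N_h\qquad\text{on the event }\{D_s\le j/2\}.
\end{equation}

(i) Let $s_0=\alpha\tm\log(2\tm)$. For $s>s_0$ use the first term in \eqref{eq:kappa}. For $s\le s_0$ use \eqref{eq:tail} with $g=j/2$ and $s'=s_0$, and use the second term in \eqref{eq:kappa} together with \eqref{eq:near}. This gives
$$I\le\int_{s_0}^\infty(1+\sqrt{2s})\,2^{1-s/\tm}\,\mathrm ds+2s_0(1+\sqrt{2s_0})\,e^{-j^2/(64s_0)}+2(d+3)s_0(1+j)e^{-j}.$$
Both $j$ and $j^2/s_0$ are at least $\alpha\log(2\tm)$, and $j\le2s_0$. So each term is at most $C\alpha^2(2\tm)^{4-\alpha/64}$. This tends to $0$ as $\alpha\to\infty$, uniformly in $\tm\ge1$.

(ii) Let $g(s)=\max(j/2,s^{2/3})$ and note that $j\ge\alpha'$. We split $I$ into three parts. By \eqref{eq:tail} with $s'=g(s)^{3/2}$, the event $\{D_s>g(s)\}$ contributes at most
$$2\int_0^\infty(1+\sqrt{2s})\,e^{-\sqrt{g(s)}/16}\,\mathrm ds,$$
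which tends to $0$ as $j\to\infty$ by dominated convergence.

Next consider $D_s\le g(s)=j/2$. By \eqref{eq:near} and the third term in \eqref{eq:kappa}, this case contributes at most $C\gamma^{-1}(1+j)e^{-j/2}$.

There remains the case $s^{2/3}>j/2$ and $D_s\le s^{2/3}$. Here $|\eta_s-h|\le4s^{2/3}$, so \eqref{eq:B} and \eqref{eq:exposed} give
$$2B_{\eta_s}/N_h\le\exp\big(Cs^{2/3}(\log r+\log s)\big).$$
Since $s^{1/3}\ge\sqrt{\alpha'/2}\,\log r$, the right side is at most $e^{\gamma s}$ once $\alpha'$ is large in terms of $d$ and $\gamma$. Then $\kappa_s(\eta_s)\le e^{-\gamma s/2}$, and this case contributes at most $\int_{(j/2)^{3/2}}^\infty(1+s^{2/3})e^{-\gamma s/2}\,\mathrm ds$. All three contributions tend to $0$ as $\alpha'\to\infty$, uniformly in $r\ge R$.
\end{proof}

\end{document}
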